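\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\car}{\mathbf{1}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\title{The density of surface states at stable band edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine the behavior of the density of surface states of the discrete surface Anderson model at a stable spectral edge. Kirsch and Klopp found the leading term when the surface has codimension one or two; in higher codimension, only bounds were known. We obtain the asymptotics in every codimension and at every stable edge, the critical coupling included. They hold pointwise for the spectral shift density and come with an error estimate. The random potential acts like a constant surface potential given by a cell problem, and this constant is strictly smaller than the mean. Away from the critical coupling, we prove a comparison of the same kind for degenerate band bottoms.
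\end{abstract}
\setcounter{section}{-1}
\maketitle

\section{Introduction}

Let $d=d_1+d_2$ with $d_1,d_2\geq1$, and regard $\Z^{d_1}\times\{0\}$ as a surface in $\Z^d$. The surface Anderson model is the operator $H_\omega=H+V_\omega$ on $\ell^2(\Z^d)$, where
\begin{itemize}
\item $H$ is, for now, the Laplacian $(Hu)(n)=\frac12\sum_{|m-n|=1}(u(n)-u(m))$, whose spectrum is $[0,2d]$;
\item $V_\omega$ equals $\omega_x$ at the site $(x,0)$ and vanishes off the surface. The variables $(\omega_x)_{x\in\Z^{d_1}}$ are i.i.d., bounded and not constant, with essential infimum $\omega_-$ and mean $\ov\omega$.
\end{itemize}
Other kinetic energies are allowed from section~\ref{sec:main} on.

Let $\Pi_1$ project onto $\C\delta_0\otimes\ell^2(\Z^{d_2})$. There is a unique bounded, compactly supported function $\xi$ such that
\begin{equation}\label{eq:def}
\E\tr\big(\Pi_1[\varphi(H_\omega)-\varphi(H)]\Pi_1\big)=\int_\R\varphi'(E)\,\xi(E)\,dE,\qquad\varphi\in C_0^\infty(\R)
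\end{equation}
(see \cite{EKSS,KS} and Proposition~\ref{pro:trace}). It is the spectral shift per unit of surface, and we call it the integrated density of surface states (IDSS). Pointwise statements about $\xi$ are understood outside a null set of energies. We write $\xi^t$ for the IDSS of the constant surface potential $t$.

\subsection{The stable edge}
The edge $0$ is stable when $H_\omega\geq0$ almost surely. For $d_2\leq2$ this means $\omega_-\geq0$. For $d_2\geq3$ it means $\omega_-\geq-1/I_0$, where
\[
I_0=\int_{[-\pi,\pi]^{d_2}}\Big(\sum_{j}(1-\cos\zeta_j)\Big)^{-1}\frac{d\zeta}{(2\pi)^{d_2}}.
\]
We call the case of equality \emph{critical}.

Kirsch and Klopp \cite{KK} studied the primitives $N_s(E)=\int_0^E\xi$ and $N_s^t(E)=\int_0^E\xi^t$. For $d_2\leq2$, they found the leading term of $N_s$, which does not depend on the law of the potential. For $d_2\geq3$, they bounded $N_s$ by means of constant potentials; for a potential of variable sign, these bounds leave even the sign of $N_s$ open. They raised the question whether $N_s\sim N_s^{\ov\omega}$ in all codimensions. The later papers known to us deal with Lifshitz tails at fluctuation edges \cite{KW,KR} or with scattering \cite{SB}, and do not answer it.

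The answer is negative, and the true behavior is the following.

\begin{Th}\label{thr:0}
Let $d_2\geq3$ and $\omega_-\geq-1/I_0$. The constant $t_*$ defined in \eqref{eq:cell} satisfies $\omega_-<t_*<\ov\omega$ and, for any $\eta>0$, as $E\to0^+$,
\[
\xi(E)=\frac{\Vol(\mathbb S^{d-1})}{(2\pi)^d}\,(2E)^{d/2-1}\Big(\frac{t_*}{1+t_*I_0}+O(E^{1/2-\eta})\Big).
\]
\end{Th}

For example, a centered potential gives $N_s(E)\sim-cE^{d/2}$ with $c>0$, whereas $N_s^{\ov\omega}=0$. The critical case is also worth noting. The constant potential $-1/I_0$ creates a threshold resonance or eigenvalue, which changes the order of magnitude of $N_s^t$ (see \cite[Theorem 1.1]{KK}). By Theorem~\ref{thr:0}, any amount of disorder above this value removes the anomaly.

\subsection{The other cases}
For $d_2\leq2$, the same constant $t_*$ gives the first term of $\xi$ that depends on the potential. All codimensions are covered by one formula, Theorem~\ref{thr:1}, which is stated under the hypotheses that \cite{KK} makes at stable edges. Theorem~\ref{thr:3} then drops the assumption that the band bottom is unique and non-degenerate, at non-critical edges. Fluctuation edges are not discussed in this paper.

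\section{The main results}\label{sec:main}

From now on, $H=((h_{n-m}))_{n,m\in\Z^d}$ is a convolution matrix with symbol $h(k)=\sum_nh_ne^{in\cdot k}$. We write $k=(\theta,\zeta)\in\T^{d_1}\times\T^{d_2}$. Tori carry their normalized Haar measure, and $|S|$ is the measure of $S$. We always assume
\begin{description}
\item[(H0)] $h$ is real analytic, real valued, not constant, and $\min h=0$.
\end{description}
The coefficients $h_n$ thus decay exponentially. We set $h_2(\theta)=\min_\zeta h(\theta,\zeta)$ and
\begin{equation}\label{eq:lambda}
I(\theta,z)=\int_{\T^{d_2}}\frac{d\zeta}{h(\theta,\zeta)-z},\quad
\lambda(\theta,z)=\frac1{I(\theta,z)},\quad
\lambda_0=\lambda(\cdot,0),\quad\lambda_-=\inf\lambda_0,
\end{equation}
with $1/\infty=0$. The function $\lambda_0$ takes its values in $[0,\max h]$. Unless otherwise stated, the variables $(\omega_x)$ are as in the introduction.

\subsection{The reduced symbol}
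In this subsection and the next, we also assume
\begin{description}
\item[(H1)] $h$ vanishes only at $0$, and $h(k)=\langle k,Qk\rangle+O(|k|^3)$ with $Q>0$.
\end{description}
Then $0$ is a stable edge if and only if $\omega_-\geq-\lambda_-$ (see \cite[Proposition 1.3]{KK}), and equality is the critical case. For $d_2\leq2$, one has $\lambda_-=\lambda_0(0)=0$. For $d_2\geq3$, we put $I_0=I(0,0)$.

Let $n_0(E)=|\{h\leq E\}|$ and $n_1(E)=|\{h_2\leq E\}|$, and define $\tilde Q$ by $\langle\theta,\tilde Q\theta\rangle=\min_\zeta\langle(\theta,\zeta),Q(\theta,\zeta)\rangle$. The Morse lemma gives
\[
n_0'(E)=\frac{\Vol(\mathbb S^{d-1})E^{d/2-1}}{2(2\pi)^d\sqrt{\det Q}}(1+O(E)),\qquad
n_1(E)\sim\frac{\Vol(\mathbb S^{d_1-1})E^{d_1/2}}{d_1(2\pi)^{d_1}\sqrt{\det\tilde Q}}.
\]
Errors are measured by
\[
\rho(E)=E^{1/2}\quad\text{if }d_2\neq2,\qquad\rho(E)=|\log E|^{-1}\quad\text{if }d_2=2.
\]
For $E>0$, we write $\lambda(\theta,E)$ for $\lambda(\theta,E+i0)$ and set
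\begin{equation}\label{eq:beta}
\xi^\infty(E)=-\frac1\pi\int\Arg\lambda(\theta,E)\,d\theta,\qquad
\beta(E)=-\frac1\pi\int\im\lambda(\theta,E)\,d\theta.
\end{equation}
These functions depend only on $H$. The first one is the limit of $\xi^t$ as $t\to+\infty$.

\begin{Pro}\label{pro:symbol}
Assume (H0) and (H1). For small $|z|$, $|\theta|$ and $E>0$, the following holds.
\begin{enumerate}
\item The function $z\mapsto\lambda(\cdot,z)\in C(\T^{d_1})$ is continuous in $\{\im z\geq0\}$, and
\[
\|\lambda(\cdot,z)-\lambda_0\|_\infty\leq C\rho(|z|),\qquad
\|\lambda_0(\cdot+\theta)-\lambda_0\|_\infty\leq C\rho(|\theta|^2).
\]
\item For some $\kappa>0$, one has $|\{\lambda_0\leq\lambda_-+\rho(E)\}|\leq CE^\kappa$.
\item The function $\im\lambda(\cdot,E)$ is supported in a ball of radius $C\sqrt E$ centered at $0$, and
\begin{itemize}
\item if $d_2=1$: $\xi^\infty(E)\sim\frac12n_1(E)$ and $\beta(E)\asymp E^{(d_1+1)/2}$;
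\item if $d_2=2$: $\xi^\infty(E)\sim n_1(E)/|\log E|$ and $\beta(E)\asymp E^{d_1/2}/|\log E|^2$;
\item if $d_2\geq3$: both $I_0\,\xi^\infty(E)$ and $I_0^2\,\beta(E)$ equal $n_0'(E)(1+O(\sqrt E))$.
\end{itemize}
\end{enumerate}
\end{Pro}
\noindent This is proved in sections~\ref{sec:symbol} and~\ref{sec:app}.

\subsection{The non-degenerate minimum}
Let $\Omega$ be the space of configurations $\omega$, with the shifts $(T_x\omega)_y=\omega_{x+y}$. The operators $U_x\psi=\psi\circ T_x$ are commuting unitaries on $L^2(\Omega)$. For a function $a$ on $\T^{d_1}$, we define $a(U)$ by their joint functional calculus, so that $a(U)=\sum a_xU_{-x}$ when $a(\theta)=\sum a_xe^{ix\cdot\theta}$. Note that $a(U)1=a(0)$. The \emph{effective coupling constant} is
\begin{equation}\label{eq:cell}
t_*=\inf\Big\{\langle\psi,\lambda_0(U)\psi\rangle+\E\big(\omega_0|1+\psi|^2\big);\ \psi\in L^2(\Omega),\ \E\psi=0\Big\}.
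\end{equation}
Our main result is

\begin{Th}\label{thr:1}
Assume (H0) and (H1), and let $0$ be a stable edge. Then $\omega_-<t_*<\ov\omega$ and, for any $\eta\in(0,1)$, as $E\to0^+$,
\begin{equation}\label{eq:main}
\xi(E)=\xi^\infty(E)-\beta(E)\Big(\frac1{\lambda_0(0)+t_*}+O\big(\rho(E)^{1-\eta}\big)\Big).
\end{equation}
If $\omega_->-\lambda_-$, then \eqref{eq:main} holds with $\eta=0$, and it does so for every bounded stationary field $(\omega_x)$, independent or not.
\end{Th}

The last statement applies to a constant potential $t>-\lambda_-$, for which $t_*=t$. Together with Proposition~\ref{pro:symbol}, this yields the next result, which contains Theorem~\ref{thr:0}.

\begin{Th}\label{thr:2}
Assume (H0) and (H1), and let $0$ be a stable edge. As $E\to0^+$,
\begin{itemize}
\item if $d_2=1$: $\xi(E)\sim\frac12n_1(E)$;
\item if $d_2=2$: $\xi(E)\sim n_1(E)/|\log E|$;
\item if $d_2\geq3$: for any $\eta>0$,
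\[
\frac{\xi(E)}{n_0'(E)}=\frac{t_*}{1+t_*I_0}+O(E^{1/2-\eta}),\qquad\text{hence}\qquad
\frac{N_s(E)}{n_0(E)}\to\frac{t_*}{1+t_*I_0}.
\]
\end{itemize}
In every codimension, $t_*$ is the only constant $t>-\lambda_-$ such that $\xi-\xi^t=o(\beta)$.
\end{Th}

Integrating the first two cases in $E$ gives back \cite[Theorem 1.3]{KK}. In the exceptional case $t_*=0$, the third one gives only an upper bound on $|\xi|$.

\begin{Rem}
Let $d_2\geq3$. The ratio $N_s/N_s^{\ov\omega}$ has a limit, which is less than $1$ if $\ov\omega>0$ and larger than $1$ if $\ov\omega<0$. So the two inequalities printed in \cite[Theorem 1.2]{KK} have to be reversed. The reversed form agrees with the argument given there, which constructs low energy states for $H_\omega$ and therefore bounds $N_s$ from above. Also, the constant printed in \cite[Theorem 1.1]{KK} for $d_2\geq3$ and $1+tI_0>0$ is half of ours. Our proofs use neither statement.
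\end{Rem}

\begin{Rem}
Let $\mathfrak h(s)=\big(\E(s+\omega_0)^{-1}\big)^{-1}-s$ and $\ov\lambda=\int\lambda_0$. Then $\mathfrak h(\lambda_-)\leq t_*\leq\mathfrak h(\ov\lambda)$. For the lower bound, use $\lambda_0\geq\lambda_-$ and the Cauchy--Schwarz inequality. For the upper bound, take $1+\psi$ proportional to $(\ov\lambda+\omega_0)^{-1}$; the translates of $\psi$ are orthogonal, so $\langle\psi,\lambda_0(U)\psi\rangle=\ov\lambda\|\psi\|^2$.
\end{Rem}

The meaning of \eqref{eq:cell} is as follows. A state of low energy is flat on large scales, but it need not be flat on the surface; this is the obstruction described in \cite[section 1.3]{KK}. Multiplying its surface values by the stationary field $1+\psi$ lowers the potential energy, and costs the kinetic energy $\langle\psi,\lambda_0(U)\psi\rangle$. Both effects have the same order, and $t_*$ is the best compromise. The choice $\psi=0$ gives $\ov\omega$.

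\subsection{The degenerate minima}
We now replace (H1) with
\begin{description}
\item[(H1')] for some $\kappa>0$, one has $|\{h_2\leq E\}|\leq CE^\kappa$ for all $E>0$.
\end{description}
By the \L ojasiewicz inequality, this holds if $h$ has finitely many zeros, however degenerate, or if its zero set is a submanifold of dimension less than $d_1$. The compact set $Z=\{h_2=0\}$ has measure zero, and $\lambda_0$ is continuous outside $Z$.

Let $v(\theta)$ be the infimum \eqref{eq:cell} with $\lambda_0$ replaced by $\lambda_0(\cdot+\theta)$; thus $v(0)=t_*$. For a real continuous function $w$ on $\T^{d_1}$, let $\xi^w$ be the IDSS obtained when the potential is replaced by the convolution along the surface with symbol $w$.

\begin{Th}\label{thr:3}
Assume (H0), (H1') and $\omega_->-\lambda_-$. Then $v$ is continuous and, for $0<\delta<\omega_-+\lambda_-$ and any $k\geq1$, as $E\to0^+$,
\[
\xi^{v-\delta}(E)-O(E^k)\leq\xi(E)\leq\xi^{v+\delta}(E)+O(E^k).
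\]
If $Z=\{0\}$, one may replace the function $v$ by the constant $t_*$.
\end{Th}
\noindent We do not treat the critical coupling for degenerate minima.

\section{A formula for the IDSS}\label{sec:formula}

We express $\xi$ through operators acting on the surface alone. Except in Lemma~\ref{le:moment}, this section uses only (H0) and the stationarity of $(\omega_x)$.

\subsection{Covariant operators}
Let $\M$ be the von Neumann algebra of essentially bounded measurable families $A=(A_\omega)$ of operators on $\ell^2(\Z^{d_1})$ such that $A_{T_x\omega}(m,n)=A_\omega(m+x,n+x)$. It acts on $L^2(\Omega;\ell^2(\Z^{d_1}))$, and $\tau(A)=\E A_\omega(0,0)$ is a faithful normal tracial state on it.

We write $a(D)$ for the convolution with symbol $a$. A function $\chi\in L^\infty(\Omega)$ is identified with the multiplication by $x\mapsto\chi(T_x\omega)$; the potential $V$ corresponds to $\chi=\omega_0$. For $A\in\M$, the operator $\E A$ is a convolution. If its symbol is $m$, then $\tau(a(D)A)=\int a\,m\,d\theta$.

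For self-adjoint $K\in\M$, put $\nu(K)=\tau(\car_{(-\infty,0)}(K))$. Suppose $K$ is negative definite on the range of a projection $p\in\M$. Then $p\wedge\car_{[0,\infty)}(K)=0$, so $\tau(p)\leq\nu(K)$. As for matrices, this min-max principle implies:
\begin{enumerate}
\item[($\nu$1)] $\nu(K')\leq\nu(K)$ if $K\leq K'$;
\item[($\nu$2)] $\nu(C^*KC)=\nu(K)$ if $C\in\M$ is invertible;
\item[($\nu$3)] $|\nu(K+F)-\nu(K)|\leq\tau(p)$ if $F=F^*=pFp$ for a projection $p\in\M$.
\end{enumerate}

Let $Y=K-iB$, where $K,B\in\M$ are self-adjoint and $B\geq c>0$. The spectrum of $Y$ lies in the open lower half-plane. Using the principal logarithm, we set
\[
\Xi(Y)=-\frac1\pi\im\tau(\log Y).
\]
Up to conventions, this is the index studied in \cite{KMS}. Formula \eqref{eq:push} below is the analogue of Pushnitski's representation of the spectral shift function \cite{Pu}.

\begin{Le}\label{le:index}
One has
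\begin{equation}\label{eq:push}
\Xi(K-iB)=\int_\R\nu(K-yB)\,\frac{dy}{\pi(1+y^2)}\in[0,1].
\end{equation}
If $K$ is positive and invertible, then
\begin{equation}\label{eq:arctan}
\Xi(K-iB)=\frac1\pi\,\tau\big(\arctan(K^{-1/2}BK^{-1/2})\big).
\end{equation}
\end{Le}
\begin{proof}
Along a smooth path of operators with spectrum off $(-\infty,0]$, Cauchy's formula and the cyclicity of $\tau$ give
\begin{equation}\label{eq:der}
\frac d{dt}\tau(\log Y_t)=\tau(Y_t^{-1}Y_t').
\end{equation}
For $C$ positive and invertible and $Y_t=C^tYC^t$, this derivative is the real number $2\tau(\log C)$. Hence $\Xi(CYC)=\Xi(Y)$. The choice $C=K^{-1/2}$ gives \eqref{eq:arctan}. The choice $C=B^{-1/2}$ gives \eqref{eq:push}, by ($\nu$2) and the identity $-\Arg(x-i)=\int_x^\infty(1+y^2)^{-1}dy$.
\end{proof}

\subsection{The trace formula}
Let $J:\ell^2(\Z^d)\to\ell^2(\Z^{d_1})$ be the restriction to the surface. For $\im z>0$, let $R=(H-z)^{-1}$. Then $G(z)=JRJ^*$ is the convolution $I(D,z)$. Its inverse $\Lambda(z)=\lambda(D,z)$ has a strictly negative imaginary part. The next statement extends to random perturbations the formula used in \cite[section 5.1]{KK} for constant ones.

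\begin{Pro}\label{pro:trace}
Let $V\in\M$ be self-adjoint. Then \eqref{eq:def} holds for $H_\omega=H+J^*V_\omega J$, with a compactly supported function $\xi$ given for almost every $E$ by
\begin{equation}\label{eq:xi}
\xi(E)=\lim_{\varepsilon\to0^+}\big[\Xi(\Lambda(E+i\varepsilon))-\Xi(\Lambda(E+i\varepsilon)+V)\big].
\end{equation}
\end{Pro}
\begin{proof}
The function $\Phi(z)=\tau(\log(\Lambda+V))-\tau(\log\Lambda)$ is holomorphic in the upper half-plane, and $|\im\Phi|\leq\pi$ by Lemma~\ref{le:index}. For large $|z|$, one has $\Phi=\tau(\log(1+GV))$; to see this, replace $V$ by $tV$ and apply \eqref{eq:der}. So $\Phi$ is holomorphic at infinity, vanishes there, and is real for large real $z$. The Poisson representation of $\im\Phi$ now shows that the limit \eqref{eq:xi} exists almost everywhere, has compact support, and satisfies
\[
\Phi(z)=\int\frac{\xi(E)}{E-z}\,dE.
\]
Let $T=V(1+GV)^{-1}=V-VJ(H_\omega-z)^{-1}J^*V$. Then
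\[
(H_\omega-z)^{-1}-R=-RJ^*TJR.
\]
By translation invariance, $\Pi_1RJ^*$ and $JR\Pi_1$ have Hilbert--Schmidt norm at most $1/\im z$. So $\Pi_1RJ^*TJR\Pi_1$ has trace norm $O((\im z)^{-3})$ for bounded $z$. As $\E T$ is a convolution, a Fourier transform along the surface shows that the expected trace is $\tau(G'T)$.

On the other hand, \eqref{eq:der} gives
\[
\Phi'=\tau\big(\Lambda'[(\Lambda+V)^{-1}-\Lambda^{-1}]\big)=\tau(G'T).
\]
This proves \eqref{eq:def} for $\varphi(E)=(E-z)^{-1}$, and then for $\ov z$ by conjugation. The Helffer--Sj\"ostrand formula extends it to $C_0^\infty(\R)$.
\end{proof}

\subsection{Floquet theory on the probability space}
We use the stationary fibration familiar from homogenization (see \cite{PV,DS}). A \emph{local function} is a bounded measurable function of finitely many $\omega_x$. A \emph{local operator} is a finite sum $A=\sum_x\chi_xe^{ix\cdot D}$ with local functions $\chi_x$. These operators form a $*$-subalgebra of $\M$. For each $\theta$, the map
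\[
A\mapsto A(\theta)=\sum_x\chi_x\,e^{ix\cdot\theta}\,U_{-x}
\]
is a $*$-representation of this subalgebra on $L^2(\Omega)$. It sends $a(D)$ to $a_\theta(U)$, where $a_\theta=a(\cdot+\theta)$. Directly from the definitions,
\begin{equation}\label{eq:floquet}
\text{the symbol of }\E A\text{ is }\theta\mapsto\langle1,A(\theta)1\rangle.
\end{equation}

Independence enters the estimates through the next lemma. The use of the noncommutative Khintchine inequality for sums of rank one operators goes back to Rudelson \cite{Ru}.

\begin{Le}\label{le:moment}
Let the $(\omega_x)$ be i.i.d., and let $\chi$ be a real local function with $\E\chi=0$. There is $C_\chi>0$ such that, for any measurable $S\subset\T^{d_1}$ and any integer $k\geq1$, the projection $P=\car_S(D)$ satisfies
\[
\tau\big((P\chi P)^{2k}\big)\leq(C_\chi k|S|)^k.
\]
\end{Le}
\begin{proof}
The Khintchine inequality \cite[Corollary 7.3]{MJ} says that, for Hermitian matrices $A_j$ and independent uniform signs $\epsilon_j$,
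\[
\E\tr\Big(\sum\epsilon_jA_j\Big)^{2k}\leq(2k-1)^k\tr\Big(\sum A_j^2\Big)^k.
\]
Let $\mathcal C$ be a cube in $\Z^{d_1}$ and $A_x=|P\delta_x\rangle\langle P\delta_x|$. Then $A_x^2=|S|A_x$, and $\sum_{x\in\mathcal C}A_x$ has norm at most $1$ and rank at most $\#\mathcal C$.

Split $\mathcal C$ into $m$ classes, with $m$ depending only on $\chi$, so that the variables $\chi(T_x\omega)$ are independent within each class $\mathcal C'$. By Jensen's inequality, subtracting an independent copy of these variables can only increase the moments of their sum. The differences are symmetric, so we may insert random signs. This gives
\[
\E\tr\Big(\sum_{x\in\mathcal C'}\chi(T_x\omega)A_x\Big)^{2k}\leq\big(8k\|\chi\|_\infty^2|S|\big)^k\,\#\mathcal C.
\]
By Minkowski's inequality, $\E\tr(P\car_{\mathcal C}\chi P)^{2k}\leq(C_\chi k|S|)^k\#\mathcal C$ with $C_\chi=8m^2\|\chi\|_\infty^2$. The left hand side equals
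\[
\sum_{x\in\mathcal C}\E\langle\delta_0,(\car_{\mathcal C-x}\chi P)^{2k}\delta_0\rangle.
\]
The terms are uniformly bounded. By strong convergence, they tend to $\tau((\chi P)^{2k})=\tau((P\chi P)^{2k})$ as the distance from $x$ to the boundary of $\mathcal C$ grows. Divide by $\#\mathcal C$ and let the cube grow.
\end{proof}

\section{The proof of Theorem~\ref{thr:1}}\label{sec:proof}

By \eqref{eq:xi}, we have to compute $\Xi(\Lambda(z)+V)$, where $\Lambda(z)+V$ is a small perturbation of the non-negative operator $\lambda_0(D)+V$. At a critical edge, this operator has no spectral gap. We show that its low spectrum has very small trace, remove that part, and linearize \eqref{eq:arctan}.

Put $W=V-\omega_-\geq0$. Call a continuous function $a\geq0$ on $\T^{d_1}$ \emph{admissible} if, for some $\kappa>0$ and for small $|\theta|$ and $E$,
\begin{equation}\label{eq:adm}
\|a_\theta-a\|_\infty\leq C\rho(|\theta|^2),\qquad|\{a\leq\rho(E)\}|\leq CE^\kappa.
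\end{equation}
By Proposition~\ref{pro:symbol}, $\lambda_0+\omega_-$ is admissible at a stable edge. For admissible $a$, we set
\[
X=a(D)+W,\qquad q_\alpha=\car_{[0,\alpha)}(X),\qquad\cN(\alpha)=\tau(q_\alpha).
\]

\subsection{A Lifshitz estimate}
The next proof follows the usual pattern of an uncertainty principle combined with a large deviation bound (see e.g. \cite{Kl,KlW}). Lemma~\ref{le:moment} makes it independent of the shape of the set where $a$ is small.

\begin{Le}\label{le:lif}
If $a$ is admissible, then $\cN(\rho(E)^\eta)=O(E^k)$ for any $\eta\in(0,1)$ and any $k$.
\end{Le}
\begin{proof}
Let $w=\|W\|$, $\ov w=\ov\omega-\omega_->0$ and $\Gamma=16w/\ov w\geq16$. Let $\alpha\leq\ov w/16$, $S=\{a\leq\Gamma\alpha\}$ and $P=\car_S(D)$.

A unit vector $f$ in the range of $q_\alpha$ satisfies $\langle f,a(D)f\rangle\leq\alpha$ and $\langle f,Wf\rangle\leq\alpha$. Hence
\[
\|f-Pf\|^2\leq\frac1\Gamma,\qquad\langle Pf,WPf\rangle\leq2\alpha+\frac{2w}\Gamma\leq\frac{\ov w}4.
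\]
So the operator $A=P(\ov w-W)P$ satisfies $q_\alpha Aq_\alpha\geq\frac12\ov w\,q_\alpha$. If $\cN(\alpha)>0$, Jensen's inequality for the state $\tau(q_\alpha\cdot q_\alpha)/\cN(\alpha)$ and Lemma~\ref{le:moment} give, for all $j\geq1$,
\[
\cN(\alpha)\leq(2/\ov w)^{2j}\,\tau(A^{2j})\leq(Cj|S|)^j.
\]
Taking for $j$ the integer part of $(eC|S|)^{-1}$, we get $\cN(\alpha)\leq e\cdot\exp(-c/|S|)$. This bound is trivial if $j=0$.

Now take $\alpha=\rho(E)^\eta$ and define $E'$ by $\rho(E')=\Gamma\alpha$, so that $|S|\leq C(E')^\kappa$. One has $E'=\Gamma^2E^\eta$ if $d_2\neq2$, and $E'=\exp(-|\log E|^\eta/\Gamma)$ if $d_2=2$. In both cases, $(E')^{-\kappa}/|\log E|\to\infty$, which proves the lemma.
\end{proof}

\subsection{The cell problem}
On $L^2(\Omega)$, let $X(\theta)=a_\theta(U)+\omega_0-\omega_-\geq0$. For $s>0$, put
\[
m_s(\theta)=\langle1,(X(\theta)+s)^{-1}1\rangle,\qquad M(s)=m_s(0).
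\]
Approximate $a$ uniformly by trigonometric polynomials, and the resolvent by polynomials. Then \eqref{eq:floquet} yields, for bounded $b$,
\begin{equation}\label{eq:ms}
\tau\big(b(D)(X+s)^{-1}\big)=\int b(\theta)\,m_s(\theta)\,d\theta.
\end{equation}
As the inverse is operator monotone,
\begin{equation}\label{eq:mono}
M(s+\delta)\leq m_s(\theta)\leq M(s-\delta)\quad\text{whenever}\quad\|a_\theta-a\|_\infty\leq\delta<s.
\end{equation}
By the Cauchy--Schwarz inequality, $1/M(s)$ is the minimum of $\langle\phi,(X(0)+s)\phi\rangle$ under the constraint $\E\phi=1$. So, as $s$ decreases to $0$, $M(s)$ increases to the number $u\in(0,\infty]$ given by
\begin{equation}\label{eq:u}
1/u=\inf\{\langle\phi,X(0)\phi\rangle;\ \E\phi=1\}.
\end{equation}

\begin{Le}\label{le:cell}
If $a$ is admissible, then $u<\infty$ and $M(s)=u+O(s^{1-\eta})$ for any $\eta\in(0,1)$.
\end{Le}
\begin{proof}
Let $C_1$ be the first constant in \eqref{eq:adm}. Given a small $s$, define $r$ by $s=4C_1\rho(r^2)$, and let $\alpha=\rho(r^2)^\eta$. Note that $r\leq Cs$. By the functional calculus,
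\[
(X+s/4)^{-1}\leq(1+s/\alpha)(X+5s/4)^{-1}+4s^{-1}q_\alpha.
\]
Let $P$ be the Fourier projection onto $\{|\theta|\leq r\}$, and apply the state $\tau(P\,\cdot\,P)/\tau(P)$ to this inequality. By \eqref{eq:ms} and by \eqref{eq:mono} with $\delta=s/4$, we obtain
\[
M(s/2)\leq(1+Cs^{1-\eta})M(s)+Cs^{-1}r^{-d_1}\cN(\alpha).
\]
The last term is $O(s)$ by Lemma~\ref{le:lif}. Iterating along $s,s/2,s/4,\dots$ shows that $M$ is bounded. Hence $0\leq M(s/2)-M(s)\leq Cs^{1-\eta}$, and summing these increments completes the proof.
\end{proof}

We can now prove the bounds on $t_*$. The test function $\psi=-s(\omega_0-\ov\omega)$ in \eqref{eq:cell} gives the value $\ov\omega-2s\operatorname{Var}(\omega_0)+O(s^2)$. So $t_*<\ov\omega$.

For the other bound, let $a'=\lambda_0$ if $d_2\leq2$, and $a'(\theta)=\min(\lambda_0(\theta)-\lambda_-,|\theta|)$ if $d_2\geq3$, where $|\theta|$ is the distance to $0$. This function is admissible, $a'(0)=0$ and $a'\leq\lambda_0+\omega_-$. For $\E\psi=0$ and $\phi=1+\psi$, one has $\E|\phi|^2=1+\|\psi\|^2$, and therefore
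\[
\langle\psi,\lambda_0(U)\psi\rangle+\E(\omega_0|\phi|^2)-\omega_-\geq\langle\phi,(a'(U)+\omega_0-\omega_-)\phi\rangle.
\]
By \eqref{eq:u} and Lemma~\ref{le:cell} applied to $a'$, the right hand side has a positive lower bound. So $t_*>\omega_-$.

\subsection{The asymptotics}
We now take $a=\lambda_0+\omega_-$, so that $X=\lambda_0(D)+V$. Writing $\phi=1+\psi$ in \eqref{eq:u}, we find
\begin{equation}\label{eq:ut}
1/u=\lambda_0(0)+t_*.
\end{equation}
Fix a small $E$ at which \eqref{eq:xi} holds. Write $\rho=\rho(E)$, $\alpha=\rho^\eta$ and $z=E+i\varepsilon$ with $0<\varepsilon\leq E$. All constants below are independent of $E$ and $\varepsilon$. By Proposition~\ref{pro:symbol},
\[
\Lambda(z)+V=X+\Delta-iB,\qquad\|\Delta\|+\|B\|\leq C\rho,
\]
where $\Delta$ is self-adjoint and $B=-\im\lambda(D,z)$.

The operator $X'=X+q_\alpha$ is at least $\alpha$. Hence $K=X'+\Delta$ satisfies
\[
(1-C\rho/\alpha)X'\leq K\leq(1+C\rho/\alpha)X'.
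\]
By \eqref{eq:push} and ($\nu$3), $\Xi(\Lambda(z)+V)$ differs from $\Xi(K-iB)$ by at most $\cN(\alpha)$. The positive operator $K^{-1/2}BK^{-1/2}$ has norm $O(\rho/\alpha)$, and $y(1-y^2)\leq\arctan y\leq y$ for $y\geq0$. So \eqref{eq:arctan} gives
\[
\pi\,\Xi(K-iB)=(1+O(\rho/\alpha))\,\tau(BK^{-1})=(1+O(\rho/\alpha))\,\tau(BX'^{-1}).
\]
Let $\varepsilon\to0$. Then $B$ converges in norm to $b(D)$, where $b=-\im\lambda(\cdot,E)\geq0$. Moreover, $\Xi(\Lambda(z))\to\xi^\infty(E)$ by dominated convergence. Therefore
\begin{equation}\label{eq:lin}
\xi^\infty(E)-\xi(E)=\frac{1+O(\rho/\alpha)}\pi\,\tau\big(b(D)X'^{-1}\big)+O(\cN(\alpha)).
\end{equation}

By Proposition~\ref{pro:symbol}, there is $C_2$ such that $\|a_\theta-a\|_\infty\leq C_2\rho$ for $\theta$ in the support of $b$. Let $s=2C_2\rho$. Considering separately the spectrum of $X$ above and below $\alpha$, we see that
\[
\big|X'^{-1}-(X+s)^{-1}\big|\leq\frac s\alpha(X+s)^{-1}+\frac1s\,q_\alpha.
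\]
As $\|b\|_\infty\leq Cs$, we may replace $X'^{-1}$ by $(X+s)^{-1}$ in \eqref{eq:lin} without changing the form of the errors.

On the support of $b$, \eqref{eq:mono} gives $M(3s/2)\leq m_s(\theta)\leq M(s/2)$. So \eqref{eq:ms} and Lemma~\ref{le:cell} yield
\[
\frac1\pi\,\tau\big(b(D)(X+s)^{-1}\big)=\beta(E)\big(u+O(\rho^{1-\eta})\big).
\]
Finally, $\beta(E)$ is bounded below by a power of $E$, so $\cN(\alpha)=O(\rho\,\beta(E))$ by Lemma~\ref{le:lif}. In view of \eqref{eq:ut}, this proves \eqref{eq:main}.

Suppose now that $\gamma=\omega_-+\lambda_->0$, and that $(\omega_x)$ is only stationary. Then $X\geq\gamma$ and $X(\theta)\geq\gamma$, so $M(s)=u+O(s)$ by the resolvent identity. Run the same argument with the fixed value $\alpha=\min(\gamma,1)$, for which $q_\alpha=0$. Lemmas~\ref{le:lif} and~\ref{le:cell} are not needed, and the error is $O(\rho)$. This completes the proof of Theorem~\ref{thr:1}.\qed

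\section{The degenerate minima}\label{sec:deg}

We prove Theorem~\ref{thr:3}. Without (H1), $\lambda_0$ may be discontinuous and $\Lambda(z)$ need not be close to $\lambda_0(D)$ in norm, so we cannot linearize. Instead, we compute a Schur complement with the help of correctors. Let $\gamma=\omega_-+\lambda_->0$ and
\[
S_E=\{h_2\leq\sqrt E\},\qquad P=\car_{S_E}(D),\qquad P^\perp=1-P.
\]
The sets $S_E$ decrease to $Z$, and $|S_E|=O(E^{\kappa/2})$.

\subsection{The correctors}
By independence, a centered local function has only finitely many non-zero correlations with its translates. Its spectral measure for the shifts therefore has a bounded density. Such functions are dense in $L^2_0=\{\psi;\ \E\psi=0\}$, so the spectrum of the shifts on $L^2_0$ is absolutely continuous. As $\lambda_0$ is bounded and continuous almost everywhere, $(\lambda_0)_\theta(U)$ is strongly continuous in $\theta$ on $L^2_0$.

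The compression of $(\lambda_0)_\theta(U)+\omega_0$ to $L^2_0$ is at least $\gamma$, so its inverse is also strongly continuous. The problem defining $v(\theta)$ thus has a unique minimizer $\psi_\theta\in L^2_0$, which depends continuously on $\theta$. Its Euler equation is
\begin{equation}\label{eq:euler}
(\lambda_0)_\theta(U)\psi_\theta+\omega_0(1+\psi_\theta)=v(\theta);
\end{equation}
the constant on the right is identified by pairing with $1+\psi_\theta$. In particular, $v$ is continuous. Also $v\geq\omega_-$, since the functional is at least $\omega_-+\gamma\|\psi\|^2$.

\subsection{The Schur complement}
For a bounded family $A=(A_E)$ in $\M$, let $\|A\|_*$ be the infimum of the numbers $s>0$ such that
\[
\tau\big(\car_{(s,\infty)}(|A_E|)\big)=O(E^k)\quad\text{for every }k.
\]
By the standard inequalities for singular numbers \cite[Lemma 2.5]{FK}, this is a seminorm, dominated by $\sup_E\|A_E\|$ and monotone on positive families. It satisfies $\|A\|_*^2=\|A^*A\|_*$ and $\|BAC\|_*\leq\sup\|B_E\|\,\|A\|_*\sup\|C_E\|$.

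Lemma~\ref{le:moment} and Chebyshev's inequality give $\|P\chi P\|_*=0$ for every centered local function $\chi$. As $P$ commutes with translations, $\|P(A-\E A)P\|_*=0$ for every local operator $A$. So, by \eqref{eq:floquet},
\begin{equation}\label{eq:star}
\|PAP\|_*\leq\sup_\theta|\langle1,A(\theta)1\rangle|,\qquad\|AP\|_*\leq\sup_\theta\|A(\theta)1\|.
\end{equation}

Let $X=\lambda_0(D)P^\perp+V$. The block $Y=P^\perp XP^\perp$ is at least $\gamma$ on the range of $P^\perp$. Put
\[
T=P-PVP^\perp Y^{-1}P^\perp,\qquad F=PVP-PVP^\perp Y^{-1}P^\perp VP.
\]
These families are bounded, $TP=P$ and $TX=F$.

\begin{Le}\label{le:schur}
One has $\|F-v(D)P\|_*=0$.
\end{Le}
\begin{proof}
Fix $\epsilon>0$. By Fej\'er approximation and the density of local functions, there is a local operator $\Psi$ such that $\psi'_\theta=\Psi(\theta)1$ is centered and $\|\psi'_\theta-\psi_\theta\|\leq\epsilon$ for all $\theta$. The spectral densities of the $\psi'_\theta$ are bounded by a constant $C_\Psi$. Next, choose real trigonometric polynomials $a$, $a^+$ and $\tilde v$ such that
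\[
|\lambda_0-a|^2\leq a^+,\qquad a^2\leq a^+\text{ on }S_E\text{ for small }E,\qquad C_\Psi\int a^+\leq\epsilon^2,
\]
and $\|v-\tilde v\|_\infty\leq\epsilon$. This is possible because $\lambda_0$ is bounded and continuous outside the compact null set $Z$.

With the local operator $A=a(D)\Psi+V(1+\Psi)-\tilde v(D)$, we have
\[
X(1+\Psi)P-v(D)P=\big(\lambda_0(D)P^\perp-a(D)\big)\Psi P+AP+(\tilde v-v)(D)P.
\]
By \eqref{eq:star}, the square of the seminorm of the first term is at most
\[
\|P\Psi^*a^+(D)\Psi P\|_*\leq\sup_\theta\langle\psi'_\theta,a^+_\theta(U)\psi'_\theta\rangle\leq\epsilon^2.
\]
For the second term, \eqref{eq:euler} gives
\[
A(\theta)1=(a-\lambda_0)_\theta(U)\psi'_\theta+\big((\lambda_0)_\theta(U)+\omega_0\big)(\psi'_\theta-\psi_\theta)+v(\theta)-\tilde v(\theta).
\]
This vector has norm at most $C\epsilon$, with $C$ independent of $\epsilon$. Hence $\|X(1+\Psi)P-v(D)P\|_*\leq C\epsilon$. Multiplying by $T$ on the left, we get
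\[
\|F+FP\Psi P-v(D)P\|_*\leq C\epsilon.
\]
Since $\|P\Psi P\|_*=0$ by \eqref{eq:star}, and since $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The proof of Theorem~\ref{thr:3}}
Let $z=E+i\varepsilon$ with $0<\varepsilon\leq E$. For $\theta\notin S_E$, one has $h(\theta,\cdot)\geq\sqrt E$. So \eqref{eq:lambda} gives $\lambda(\theta,z)=\lambda_0(\theta)+O(\sqrt E)$ and $\im\lambda(\theta,z)=O(\varepsilon/E)$. For $|y|\leq E^{3/2}/\varepsilon$, the function
\[
g=\re\lambda(\cdot,z)+y\im\lambda(\cdot,z)
\]
therefore equals $\lambda_0+O(\sqrt E)$ outside $S_E$, uniformly in $y$ and $\varepsilon$.

For small $E$, the block $P^\perp(g(D)+V)P^\perp$ is at least $\gamma/2$. Block Gaussian elimination and ($\nu$2) give
\[
\nu(g(D)+V)=\nu(g(D)P+F'),
\]
where $F'=PF'P$ and $\|F'-F\|=O(\sqrt E)$. By Lemma~\ref{le:schur}, $F'-v(D)P$ is the sum of an operator lying between $-\delta P$ and $\delta P$, and of a self-adjoint operator supported by a projection of trace $O(E^k)$. By ($\nu$1) and ($\nu$3),
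\[
|S_E\cap\{g+v+\delta<0\}|-O(E^k)\leq\nu(g(D)+V)\leq|S_E\cap\{g+v-\delta<0\}|+O(E^k).
\]
Outside $S_E$, one has $g+v-\delta\geq\gamma-\delta-O(\sqrt E)>0$. So the two measures above are equal to $\nu((g+v\pm\delta)(D))$.

We integrate in $y$ by means of \eqref{eq:push}. The values $|y|>E^{3/2}/\varepsilon$ contribute $O(\varepsilon E^{-3/2})$. Letting $\varepsilon\to0$ and using \eqref{eq:xi}, we obtain the inequalities of the theorem. If $Z=\{0\}$, then $v$ tends to $t_*$ uniformly on $S_E$, so the same argument applies with $t_*$ in place of $v$.\qed

\section{The reduced symbol near a non-degenerate minimum}\label{sec:symbol}

We prove points (1) and (3) of Proposition~\ref{pro:symbol}. For $\theta$ away from $0$ and $z$ small, $I(\theta,z)$ is analytic, and it is positive for real $z$. So only small $\theta$ matter. There we use an expansion from \cite[section 5.1]{KK}, whose derivation we recall.

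Put $\mu=d_2/2-1$. With the principal branches, define
\[
S(w)=\pi(-w)^{(d_2-1)/2}\,w^{-1/2}\ \ (d_2\text{ odd}),\qquad S(w)=-(-w)^{\mu}\log w\ \ (d_2\text{ even}).
\]

\begin{Le}\label{le:exp}
Near $0$, the function $h_2$ is analytic and $h_2(\theta)=\langle\theta,\tilde Q\theta\rangle+O(|\theta|^3)$. There are real analytic functions $f$ and $g$, with $f(0,0)>0$, such that for small $(\theta,z)$ with $\im z>0$,
\begin{equation}\label{eq:exp}
I(\theta,z)=f(\theta,-w)\,S(w)+g(\theta,z),\qquad w=h_2(\theta)-z.
\end{equation}
\end{Le}
\begin{proof}
The statement on $h_2$ follows from the implicit function theorem. The analytic Morse lemma with parameters provides coordinates $x$ near $\zeta=0$ in which $h=h_2(\theta)+|x|^2$.

The complement of a small fixed ball in $\zeta$ contributes an analytic function of $(\theta,z)$ to $I$. In polar coordinates $x=r\sigma$, this ball is $\{r\leq r(\theta,\sigma)\}$ with an analytic bound. So, for small $\delta$, the shell $\sqrt\delta\leq r\leq r(\theta,\sigma)$ also contributes an analytic function. With $y=r^2$, what remains is
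\[
\int_0^\delta\frac{y^\mu f(\theta,y)}{y+w}\,dy.
\]
Here $f$ is analytic because the spherical mean of the Jacobian is even in $r$, and $f(0,0)>0$.

The quotient $(f(\theta,y)-f(\theta,-w))/(y+w)$ is analytic. It remains to see that $\int_0^\delta y^\mu(y+w)^{-1}dy-S(w)$ is analytic at $w=0$. For $\mu=-1/2$ and $\mu=0$, this is a direct computation. The other cases follow by induction from $y/(y+w)=1-w/(y+w)$.
\end{proof}

\noindent{\bf Proof of point (1).} The variable $w$ lies in the closed lower half-plane and is Lipschitz in $(\theta,z)$. By \eqref{eq:exp}, $\lambda$ is a Lipschitz function of $(\theta,z,\ell(w))$ near $0$, where
\begin{itemize}
\item if $d_2=1$: $\ell(w)=\sqrt w$ and $\lambda=\ell/(\pi f+\ell g)$;
\item if $d_2=2$: $\ell(w)=-1/\log w$ and $\lambda=\ell/(f+\ell g)$;
\item if $d_2\geq3$: $\ell(w)=S(w)$ and $\lambda=1/(f\ell+g)$, with $g(0,0)=I_0>0$.
\end{itemize}
In each case, $|\ell(w)-\ell(w')|\leq C\rho(|w-w'|)$. For $d_2=2$, with $t=|w-w'|$, both values are $O(1/|\log t|)$ if $|w|\leq\sqrt t$, and otherwise $\ell'=O(t^{-1/2})$ on the segment $[w,w']$. This gives the continuity and the first estimate.

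For $d_2=2$, it also gives the second estimate, since $\rho(|\theta|)=2\rho(|\theta|^2)$. For $d_2\neq2$, the function $\sqrt{h_2}$ is Lipschitz, hence so are $\ell(h_2)$ and $\lambda_0$.\qed

\medskip\noindent{\bf Proof of point (3).} Where $h_2(\theta)>E$, the number $I(\theta,E)$ is positive. The set $\{h_2=E\}$ has measure zero, and $\{h_2\leq E\}$ lies in a ball of radius $C\sqrt E$. Where $y=E-h_2(\theta)>0$, formula \eqref{eq:exp} gives
\[
\im I(\theta,E+i0)=\pi y^\mu f(\theta,y).
\]
Recall that $-\Arg\lambda=\Arg I$ and $-\im\lambda=\im I/|I|^2$.
\begin{itemize}
\item If $d_2=1$, then $I=i\pi fy^{-1/2}+g$. So $\Arg I=\pi/2+O(\sqrt E)$ and $-\im\lambda\asymp\sqrt y$.
\item If $d_2=2$, then $I=f\cdot(|\log y|+i\pi)+g$. So $\Arg I\sim\pi/|\log y|$ and $-\im\lambda\asymp|\log y|^{-2}$, uniformly.
\item If $d_2\geq3$, then $I=I_0+O(\sqrt E)$. So $I_0\Arg I$ and $-I_0^2\im\lambda$ both equal $(1+O(\sqrt E))\im I$. Moreover, $\int\im I\,d\theta=\pi n_0'(E)$.
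\end{itemize}
We now integrate over $\{h_2<E\}$. In the first two cases, we use that $y\leq E$ throughout, and that $y\geq\epsilon E$ on a set of measure $n_1((1-\epsilon)E)\sim(1-\epsilon)^{d_1/2}n_1(E)$, for any $\epsilon\in(0,1)$. This gives the stated asymptotics.\qed

\section{Appendix}\label{sec:app}

We prove point (2) of Proposition~\ref{pro:symbol}. For $d_2\leq2$, the function $\lambda_0$ is bounded below away from $0$, and $\lambda_0(\theta)\asymp\rho(|\theta|^2)$ near $0$ by \eqref{eq:exp}. The estimate follows.

Let $d_2\geq3$. As $\lambda_0$ is bounded above and below, it suffices to show that $\phi=1/\lambda_--I(\cdot,0)$ satisfies $|\{|\phi|\leq\epsilon\}|\leq C\epsilon^\kappa$ for some $\kappa>0$. We use the van der Corput lemma (see e.g. \cite{CCW}): if $|p^{(j)}|\geq c$ on an interval, with $j\geq1$, then $\{|p|\leq\epsilon\}$ has length at most $C_j(\epsilon/c)^{1/j}$. An analytic function that vanishes identically on no open set has, at each point, a non-zero directional derivative of some order. So it obeys a bound $C\epsilon^\kappa$ on compact sets.

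Near $0$, \eqref{eq:exp} gives $\phi=f_1S(h_2)+g_1$, with $f_1$ and $g_1$ analytic and $f_1(0)\neq0$. In polar coordinates $\theta=r\sigma$, one has $h_2=r^2p(r,\sigma)$ with $p$ analytic and positive. Along a line through the origin, $S(h_2)$ therefore has a singularity of type $|r|^{d_2-2}$ if $d_2$ is odd, and $r^{d_2-2}\log|r|$ if $d_2$ is even. So $\phi$ is not smooth at $0$, and in particular not identically zero. Since $\phi$ is continuous, and analytic on the connected set $\T^{d_1}\setminus\{0\}$, it vanishes identically on no open set. This proves the bound away from the origin.

If $d_2$ is odd, the function $(r,\sigma)\mapsto\phi(r\sigma)$, defined for $r>0$, extends analytically across $r=0$, and the same argument applies near the origin. If $d_2$ is even, then
\[
\phi(r\sigma)=p_1(r,\sigma)\,r^{d_2-2}\log r+p_2(r,\sigma),
\]
with $p_1$ and $p_2$ analytic and $p_1(0,\sigma)\neq0$. Hence
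\[
\partial_r^{d_2-1}\phi(r\sigma)=(d_2-2)!\,\frac{p_1(0,\sigma)}r+O(|\log r|).
\]
This has modulus at least $1$ for small $r$, uniformly in $\sigma$. The van der Corput lemma on each ray completes the proof.\qed

\end{document}
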